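\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Kop}{\mathcal K}
\newcommand{\SSop}{\mathcal{SS}}
\newcommand{\XX}{\mathfrak X}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\rail}{\mathrm{rail}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}
\title[The Lotz property and bounded approximation]{The Lotz Property in Spaces with the Bounded Approximation Property}
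\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether bounded approximation of the identity forces an infinite-dimensional separable Banach space to carry a $C_0$-semigroup with unbounded generator. It does if the approximants are compact contractions. In general it does not. We construct a hereditarily indecomposable space with separable bidual which has the Lotz property and which, for each $\eps>0$, can be renormed so that finite-rank projections of norm at most $1+\eps$ converge strongly to the identity. A second space has the Lotz property and the approximation property but fails the bounded compact approximation property. This answers both questions of Ara\'ujo, Azevedo, Bezerra and Barbosa. Neither space has a Schauder decomposition, and on both of them mean ergodic power-bounded operators are uniformly ergodic. The proof shows that an unbounded generator would give a projection on $X^{**}/X$ separating two traces, and prescribes this quotient so that no projection separates them.
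\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a Banach space over $\K=\R$ or $\C$. We denote by $\Lop(X)$, $\Kop(X)$ and $\SSop(X)$ the bounded, compact and strictly singular operators on $X$. The space has the \emph{Lotz property} if each $C_0$-semigroup on it is norm continuous, which happens exactly when each generator is bounded. Otherwise it is \emph{non-Lotz}. Lotz \cite{Lotz} established the property for Grothendieck spaces with the Dunford--Pettis property, such as $L^\infty$; see also \cite{Leung,vN,ABS}. No infinite-dimensional space in that class is separable. Separable examples were found recently by Ara\'ujo, Azevedo, Bezerra and Barbosa \cite{AABB}.

Recall that $X$ has the \emph{approximation property} (AP) if the identity $I$ is a limit of finite-rank operators, uniformly on compact sets. Allowing compact operators gives the \emph{compact approximation property} (CAP). One speaks of the \emph{bounded} properties (BAP, BCAP) if the approximants can be taken uniformly bounded, and of the \emph{metric} ones (MAP, MCAP) if they can be taken contractive. In \cite{AABB} the Lotz property is deduced from the failure of the BCAP, and the examples fail even the CAP. This led to the question \cite[Remark~6.2]{AABB}:
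\begin{equation}\label{eq:question}
\text{Can an infinite-dimensional separable Lotz space have the BCAP?}
\end{equation}
The same remark asks for such a space with the CAP but without the BCAP.

A space with a basis is non-Lotz, and the separable spaces with the BAP are precisely the complemented subspaces of spaces with a basis \cite{JRZ,Pel}. One might therefore expect a negative answer to \eqref{eq:question}. We show that both questions have affirmative answers, and we find the exact threshold for the approximation constant.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Every infinite-dimensional separable space with the MCAP is non-Lotz.
\item There is an infinite-dimensional hereditarily indecomposable real Lotz space $X$, with separable bidual, which has the BAP. Moreover, for every $\eps>0$ there is an equivalent norm on $X$ for which $I$ is the strong limit of a sequence of finite-rank projections of norm at most $1+\eps$.
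\item There is a hereditarily indecomposable real Lotz space $X'$, with separable bidual, which has the AP and fails the BCAP.
\end{enumerate}
\end{theorem}

Part (i) is an adaptation of an argument of Casazza and Kalton \cite{CK}. It shows that $\eps=0$ is impossible in (ii).

The two spaces satisfy a general uniform convergence principle of the kind that Lotz proved for $L^\infty$. Call a sequence $(S_n)$ in $\Lop(X)$ \emph{regularizing} if
\begin{equation}\label{eq:reg}
S_nx\to x\quad(x\in X)\qquad\text{and}\qquad\lim_{n\to\infty}\|S_m(I-S_n)\|=0\quad(m\in\N).
\end{equation}
Such a sequence is bounded.

\begin{theorem}\label{thm:uniform}
On $X$ and on $X'$, every regularizing sequence converges in norm. Consequently, for each of these spaces:
\begin{enumerate}
\item there is no Schauder decomposition;
\item no commuting sequence of compact operators converges strongly to $I$;
\item every mean ergodic power-bounded operator is uniformly ergodic.
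\end{enumerate}
\end{theorem}

In particular, $X$ has the $\pi$-property, but it has no finite-dimensional decomposition, no commuting bounded approximation property and no equivalent norm with the MAP. For the classical problems concerning these properties see \cite{JRZ,CK,Cas}. The Lotz property requires more than the failure of these properties, since the operators to be excluded need not be compact. The separable space without a Schauder decomposition in \cite{AKP} fails the AP, while Szarek's space with the BAP and no basis \cite{Sz} has a finite-dimensional decomposition and so is non-Lotz.

Here is the idea. On a hereditarily indecomposable (HI) space, an unbounded generator has strictly singular resolvents; compare \cite{RR,AABB}. A weak-star limit of the operators $\lambda(\lambda-A)^{-1}$ is a projection on $X^{**}$, and it induces a projection on $F=X^{**}/X$. We arrange that $F$ carries two traces on which this projection must take the values $0$ and $1$. The space $F$ is shaped like a ladder. Each of its two rails fails the AP and supplies one trace, and the rails are joined by longer and longer rungs. Multiplication by the position along the rungs has traces $0$ and $1$, and this operator is the source of the BAP. A projection cannot do the same. Along a rung it induces almost idempotent matrices which vary slowly, so their normalized rank stays almost constant.

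Several ingredients come from earlier work. The rails follow Enflo \cite{Enflo} and Davie \cite{Davie}. Separating finite-dimensional pieces by decreasing exponents goes back to Figiel \cite{Figiel}, and Szarek \cite{Sz} used it together with spaces having few projections. Bidual limits of approximating sequences were studied by Godefroy and Kalton \cite{GK}. We prescribe $X^{**}/X$ by the James--Lindenstrauss method \cite{Lin}, in the HI form due to Argyros and Tolias \cite{AT}. Their extension theorem is the one deep result that we quote. The new steps are the criterion of Section~\ref{sec:criterion}, the ladder, and the approximating projections built from it.

Section~\ref{sec:metric} treats the metric case and Section~\ref{sec:prelim} collects preliminary facts. The criterion is proved in Section~\ref{sec:criterion}. Section~\ref{sec:ladder} constructs the ladder, and Section~\ref{sec:cover} places an HI space above it. Section~\ref{sec:final} completes the proofs and contains some remarks, including a complex example.

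\section{Metric approximation and unbounded generators}\label{sec:metric}

The exponentials used in the next proof are those of \cite{CK}.

\begin{proposition}\label{prop:metric}
An infinite-dimensional separable Banach space with the MCAP is non-Lotz.
\end{proposition}

\begin{proof}
Let $(x_n)$ be a dense sequence. We choose inductively compact contractions $K_n$ and unit vectors $z_n$, and put
\[
T_0(t)=I,\qquad T_n(t)=e^{-nt}\exp\bigl(t(K_1+\dots+K_n)\bigr)\qquad(t\ge0).
\]
Each $T_n$ is a contraction semigroup, and $T_n(t)-e^{-nt}I$ is compact. At step $n$, the MCAP provides $K_n$ with
\[
\|(K_n-I)T_{n-1}(s)x\|\le4^{-n}\qquad\bigl(0\le s\le n,\ x\in\{x_1,\dots,x_n,z_1,\dots,z_{n-1}\}\bigr).
\]
A compact operator is not bounded below, so we may then choose $z_n$ with $\|T_n(n^{-1/2})z_n\|\le2e^{-\sqrt n}$. For the vectors $x$ just listed and $t\le n$,
\[
\|T_n(t)x-T_{n-1}(t)x\|=\Bigl\|\int_0^tT_n(t-s)(K_n-I)T_{n-1}(s)x\,ds\Bigr\|\le2^{-n}.
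\]
Hence $T_n(t)$ converges strongly, locally uniformly in $t$, to a $C_0$-semigroup $T(t)$. Since $\|T(n^{-1/2})z_n\|\le2e^{-\sqrt n}+2^{-n}\to0$, this semigroup is not norm continuous at $0$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes an absolute constant, which may change from line to line.

\subsection{Regularizing sequences}

\begin{lemma}\label{lem:reg}
Suppose that every regularizing sequence on an infinite-dimensional Banach space converges in norm. Then the space has the Lotz property and satisfies \textup{(i)--(iii)} of Theorem~\ref{thm:uniform}.
\end{lemma}

\begin{proof}
Let $A$ be a generator and put $S_n=\lambda_n(\lambda_n-A)^{-1}$, where the $\lambda_n$ are large and increase to infinity. Then $S_n\to I$ strongly \cite[Chapter~II]{EN}, and the resolvent identity gives
\[
S_m(I-S_n)=\frac{\lambda_m}{\lambda_n-\lambda_m}(S_n-S_m)\qquad(n>m).
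\]
So $(S_n)$ is regularizing, and some $S_n$ is invertible. Its range is the domain of $A$, whence $A$ is bounded.

The partial-sum projections of a Schauder decomposition form a regularizing sequence. So does a commuting sequence of compact operators tending strongly to $I$, because then $\|S_m(I-S_n)\|=\|(I-S_n)S_m\|\to0$. Neither sequence can converge to $I$ in norm.

Finally, let $T$ be power-bounded and let $M_n=\frac1n\sum_{k<n}T^k$ converge strongly to $E$. Put $S_n=I-M_n+E$. Then $S_m(I-S_n)=(I-M_m)M_n$. This tends to zero in norm, since $I-M_m$ is a multiple of $I-T$ by a polynomial in $T$, and $(I-T)M_n=(I-T^n)/n$. Thus $\|M_n-E\|\to0$.
\end{proof}

\subsection{Strictly singular operators}

An operator is \emph{upper semi-Fredholm} if it has closed range and finite-dimensional kernel. A space is HI if no closed subspace is a topological direct sum of two infinite-dimensional closed subspaces. Equivalently, the unit spheres of any two infinite-dimensional subspaces are at distance zero. We use two standard facts; see \cite[Section~2.c]{LT} for the underlying Fredholm theory.

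First, \emph{an operator on an HI space is either upper semi-Fredholm or strictly singular}. Indeed, an operator which is not upper semi-Fredholm has restrictions of arbitrarily small norm to infinite-dimensional subspaces. By the HI property it is then bounded below on no infinite-dimensional subspace.

Second, if $S\in\SSop(X)$, then $\lambda-S$ is Fredholm for all complex $\lambda\ne0$, after complexification if necessary. The spectral radius formula in the Calkin algebra gives
\begin{equation}\label{eq:riesz}
\lim_{m\to\infty}\dist(S^m,\Kop(X))^{1/m}=0 .
\end{equation}

\subsection{Matrices and Gaussian averages}

Let $(H,|\cdot|)$ be a Hilbert space of finite dimension $d$ over $\K$. We write $\tr$ for the \emph{normalized} trace, so $\tr I=1$, and $\|B\|_p=(\tr|B|^p)^{1/p}$. Let $g$ be the standard $\K$-Gaussian vector in $H$, scaled so that $\E|g|^2=1$. Then
\[
\tr B=\E\langle Bg,g\rangle,\qquad\|B\|_2^2=\E|Bg|^2,\qquad\|B\|_1=\max_{U\text{ unitary}}|\tr(BU)|.
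\]
For a linear map $w$ from $H$ into a Banach space, put $\gamma(w)=(\E\|wg\|^2)^{1/2}$. Then $\gamma(TwU)\le\|T\|\gamma(w)$ for bounded $T$ and unitary $U$. If $\lambda_1,\dots,\lambda_d$ are the eigenvalues of $B$, the inequalities of H\"older and Weyl give
\begin{equation}\label{eq:weyl}
|\tr B|^m\le\frac1d\sum_l|\lambda_l|^m\le\|B^m\|_1\qquad(m\in\N).
\end{equation}

The point of the next lemma is that its bound is quadratic in $D$.

\begin{lemma}\label{lem:idem}
Let $0<\eta\le1/4$. Suppose that $B,B',D\in\Lop(H)$ satisfy
\[
\|B-B^2\|_1\le\eta^2,\qquad\|B'-B'^2\|_1\le\eta^2,\qquad\|B-B'-D\|_1\le\eta^2 .
\]
Then $|\tr B-\tr B'|\le4\|D\|_2^2+9\eta$.
\end{lemma}

\begin{proof}
Let $E$ be the spectral projection of $|I-B|$ for $[0,\eta]$. Then $\|(I-B)E\|\le\eta$, and polar decomposition gives $I-E=G(I-B)$ with $\|G\|\le1/\eta$. Hence
\[
|\tr B-\tr E|\le|\tr((B-I)E)|+|\tr(G(B-B^2))|\le2\eta .
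\]
The same argument for $I-B'$ gives an orthogonal projection $E'$ with $\|B'E'\|\le\eta$ and $|1-\tr B'-\tr E'|\le2\eta$. In particular, $|\operatorname{Im}(\tr B-\tr B')|\le4\eta$.

Let $\Theta$ be the orthogonal projection onto the intersection of the ranges of $E$ and $E'$, and put $\theta=\tr\Theta$. Then
\[
\theta\ge\tr E+\tr E'-1\ge\operatorname{Re}(\tr B-\tr B')-4\eta .
\]
Since $\|(B-B'-I)\Theta\|\le2\eta\le1/2$, we also have
\[
\theta/2\le|\tr((B-B')\Theta)|\le\|D\|_2\sqrt\theta+\eta^2\le\|D\|_2^2+\theta/4+\eta^2 .
\]
Thus $\theta\le4\|D\|_2^2+\eta$. Interchanging $B$ and $B'$, we obtain $|\operatorname{Re}(\tr B-\tr B')|\le4\|D\|_2^2+5\eta$.
\end{proof}

\section{A bidual criterion for the Lotz property}\label{sec:criterion}

In this section $F$ is a reflexive space over $\K$, the finite-dimensional subspaces $F_1\subset F_2\subset\cdots$ have dense union in $F$, and $W$ is a closed subspace of $F$.

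\begin{definition}\label{def:cover}
A \emph{cover} of $(F,(F_m))$ is a Banach space $Y$ with a monotone, boundedly complete finite-dimensional decomposition $(Y_m)$, together with a contraction $q\colon Y\to F$ and linear bijections $\sigma_m\colon F_m\to Y_m$, such that:
\begin{enumerate}
\item $q\sigma_m y=y$ for $y\in F_m$, and $\|\sigma_m\|\le3$;
\item $Y_*+q^*F^*$ is norm dense in $Y^*$.
\end{enumerate}
Here $P_n$ denotes the $n$th partial-sum projection, and $Y_*$ is the closure of $\bigcup_nP_n^*Y^*$.
\end{definition}

\begin{definition}\label{def:traces}
A \emph{trace pair} for $(F,W)$ consists of bounded linear functionals $\tau_0$ on $\Lop(W,F)$ and $\tau_1$ on $\Lop(F)$ with the following properties. For $T\in\Lop(F)$ we write $\tau_0(T)=\tau_0(T|_W)$.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item Both functionals vanish on finite-rank operators and are continuous on bounded sets for the weak operator topology.
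\item $\tau_1(I)=1$, and $\tau_1(T)=0$ whenever $TF\subset W$.
\item $\tau_0(T)=0$ whenever $T\in\Lop(F)$ and $\|T^m\|^{1/m}\to0$.
\end{enumerate}
\end{definition}

Fix a cover, and put
\[
X:=q^{-1}(W)\subset Y .
\]
By Definition~\ref{def:cover}(i), every $y\in F$ has a preimage under $q$ of norm at most $4\|y\|$. Since $X$ is the kernel of the surjection $Y\to F/W$, we may identify
\[
X^{**}=\{\xi\in Y^{**}:q^{**}\xi\in W\}.
\]
Bounded completeness allows us to define a contractive projection $\Pi\colon Y^{**}\to Y$ by $\Pi\xi=\lim_nP_n^{**}\xi$. Put
\begin{equation}\label{eq:rho}
\rho:=q^{**}-q\Pi\colon Y^{**}\to F,\qquad\|\rho\|\le2 .
\end{equation}

\begin{lemma}\label{lem:bidual}
There is $\sigma\in\Lop(F,Y^{**})$ with $q^{**}\sigma=\rho\sigma=I$. The restriction of $\rho$ to $X^{**}$ has kernel $X$, and each $y\in F$ equals $\rho\xi$ for some $\xi\in X^{**}$ with $\|\xi\|\le7\|y\|$.
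\end{lemma}

\begin{proof}
For $y\in\bigcup_mF_m$, the bounded sequence $(\sigma_ny)_n$ tends to zero against $Y_*$ and is constant against $q^*F^*$. By Definition~\ref{def:cover}(ii) it has a weak-star limit $\sigma y$. The map $\sigma$ extends to $F$ with $\|\sigma\|\le3$, $\Pi\sigma=0$ and $q^{**}\sigma=I$. Hence $\rho\sigma=I$.

Clearly $\rho$ vanishes on $Y$. If $\rho\xi=0$, then $\xi-\Pi\xi$ annihilates both $Y_*$ and $q^*F^*$, so $\xi\in Y$. Thus the kernel of $\rho|_{X^{**}}$ is $X^{**}\cap Y=X$. Given $y\in F$, choose $x\in Y$ with $qx=-y$ and $\|x\|\le4\|y\|$, and take $\xi=x+\sigma y$.
\end{proof}

Thus $X^{**}/X\cong F$, and $X^{**}$ is separable. Each $Q\in\Lop(X^{**})$ with $QX\subset X$ induces $\widehat Q\in\Lop(F)$ by $\widehat Q\rho=\rho Q$. The map $Q\mapsto\widehat Q$ is a unital homomorphism, and $\|\widehat Q\|\le14\|Q\|$.

\begin{lemma}\label{lem:ends}
Let $(\tau_0,\tau_1)$ be a trace pair. Let $(S_\alpha)$ be a bounded net in $\SSop(X)$ which converges strongly to $I$, and suppose that $S_\alpha^{**}\xi\to Q\xi$ weak-star for each $\xi\in X^{**}$. Then
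\[
\tau_0(\widehat Q)=0\qquad\text{and}\qquad\tau_1(\widehat Q)=1 .
\]
\end{lemma}

\begin{proof}
An operator which factors through $Y$ is the strong limit of a bounded sequence of finite-rank operators. By (T1), both functionals vanish on such operators.

The operator $I-Q$ vanishes on $X$, so $I-Q=L\rho$ for some $L\in\Lop(F,X^{**})$. By \eqref{eq:rho},
\[
I-\widehat Q=\rho L=q^{**}L-q\Pi L .
\]
The first term maps into $W$ and the second factors through $Y$. Now (T2) gives $\tau_1(\widehat Q)=1$.

Next, $\sigma$ maps $W$ into $X^{**}$. For any $V\in\Lop(X^{**})$ with $VX\subset X$ we therefore have
\[
\widehat V|_W=q^{**}V\sigma|_W-q\Pi V\sigma|_W,\qquad\text{so}\qquad\tau_0(\widehat V)=\tau_0(q^{**}V\sigma|_W).
\]
Since $q^{**}$ is weak-star to weak continuous, (T1) yields $\tau_0(\widehat Q)=\lim_\alpha\tau_0(\widehat{S_\alpha^{**}})$. If $K$ is compact, then $K^{**}X^{**}\subset X$ and $\widehat{K^{**}}=0$. Hence \eqref{eq:riesz} shows that each $\widehat{S_\alpha^{**}}$ has spectral radius zero, and (T3) gives $\tau_0(\widehat Q)=0$.
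\end{proof}

\begin{theorem}[Bidual criterion]\label{thm:criterion}
Let $Y$ be a cover, let $X=q^{-1}(W)$, and let $(\tau_0,\tau_1)$ be a trace pair for $(F,W)$.
\begin{enumerate}
\item Suppose that each operator on $X$ is upper semi-Fredholm or strictly singular, and that $\tau_0(P)=\tau_1(P)$ for every projection $P\in\Lop(F)$. Then every regularizing sequence on $X$ converges in norm.
\item If $X$ has the BCAP with constant $\lambda$, there is $T\in\Lop(F)$ with $\|T\|\le14\lambda$, $\tau_0(T)=0$ and $\tau_1(T)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $(S_n)$ be regularizing, and let $Q$ be the pointwise weak-star limit of $S_n^{**}$ along a free ultrafilter. Each $S_m^{**}$ is weak-star continuous, so \eqref{eq:reg} gives $S_m^{**}Q=S_m^{**}$. Passing to the limit in $m$, we get $Q^2=Q$. Thus $\widehat Q$ is a projection, and $\tau_0(\widehat Q)=\tau_1(\widehat Q)$. By Lemma~\ref{lem:ends}, the $S_n$ cannot all be strictly singular.

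So some $S_m$ is upper semi-Fredholm. For large $l$, the operator $S_l$ is injective on the finite-dimensional space $\ker S_m$. Then $x\mapsto(S_mx,S_lx)$ is injective and upper semi-Fredholm, hence bounded below. For some $M$ we obtain
\[
\|I-S_n\|\le M\bigl(\|S_m(I-S_n)\|+\|S_l(I-S_n)\|\bigr)\longrightarrow0 .
\]

(ii) Take a net of compact operators of norm at most $\lambda$ converging strongly to $I$. Pass to a subnet along which the second adjoints converge pointwise weak-star, and apply Lemma~\ref{lem:ends}.
\end{proof}

\section{The ladder space and its traces}\label{sec:ladder}

The scalar field is still $\K$.

\subsection{The rails}

Let $\Delta_k$, $k\ge1$, be disjoint sets with $|\Delta_k|=2^k$. Put $H_k=\ell_2(\Delta_k)$, with unit vectors $e_a$. Give the group $\Omega_k=\Z_2^k\times\Z_2^2$ the uniform probability. We shall choose orthonormal systems $(\varphi_a^k)_{a\in\Delta_k\cup\Delta_{k+1}}$ of $\pm1$-valued functions on $\Omega_k$. For $x=\sum_ax_ae_a$, define
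\[
J_kx=\sum_{a\in\Delta_k\cup\Delta_{k+1}}x_a\varphi^k_a,\qquad\|x\|_\rail^2=\sum_{k\ge1}\|J_kx\|_{L_4(\Omega_k)}^2 .
\]
This norm dominates the Euclidean norm. For $\omega\in\Omega_k$, put
\[
y^k_\omega=2^{-k}\sum_{a\in\Delta_k}\varphi_a^k(\omega)e_a-2^{-k-1}\sum_{a\in\Delta_{k+1}}\varphi_a^k(\omega)e_a .
\]
Note that $|y_\omega^k|\le2\cdot2^{-k/2}$. The following is a variant of the random choice in \cite{Davie}.

\begin{lemma}\label{lem:rail}
The systems can be chosen so that $\E_\omega\|y^k_\omega\|_\rail\le C2^{-3k/8}$ for all $k$.
\end{lemma}

\begin{proof}
Split $\Delta_k\cup\Delta_{k+1}$ into triples $(a_1,a_2,a_3)\in\Delta_k\times\Delta_{k+1}\times\Delta_{k+1}$, one for each character $\zeta$ of $\Z_2^k$. For each triple, take a uniformly random ordering $\psi_1,\psi_2,\psi_3$ of the nontrivial characters of $\Z_2^2$, and put $\varphi^k_{a_l}=\pm\,\zeta\otimes\psi_l$ with random signs. All choices, for all $k$, are independent. The resulting systems are orthonormal.

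Only $J_{k-1}$, $J_k$ and $J_{k+1}$ can be nonzero on $y_\omega^k$. Fix $\omega$ and a point $\omega'$ of the relevant group. The triple indexed by $\zeta$ contributes
\[
2^{-k}\bigl[\zeta\otimes(\psi_1-\tfrac12\psi_2-\tfrac12\psi_3)\bigr](\omega+\omega')
\]
to $J_ky^k_\omega(\omega')$, and these contributions are independent and centered. The terms of $J_{k\pm1}y_\omega^k(\omega')$ carry independent random signs. In all three cases we have a sum of at most $2^{k+1}$ independent centered variables bounded by $2^{1-k}$, so the fourth moment is at most $C4^{-k}$. Thus $\|y_\omega^k\|_\rail$ has expectation at most $C2^{-k/2}$. The series $\sum_k2^{3k/8}\E_\omega\|y_\omega^k\|_\rail$ therefore has finite expectation. Choose an outcome for which it does not exceed that expectation.
\end{proof}

\subsection{The rungs}

Let $\Lambda=\{1\}$ or $\Lambda=\N$. There will be one ladder for each $i\in\Lambda$; the first choice leads to $X$ and the second to $X'$. Rungs are indexed by the integers $j\ge2$. Rung $j$ belongs to ladder $i(j)\in\Lambda$, where $i(j)\le j$ and every value is taken infinitely often.

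List the pairs $(j,s)$ with $j\ge2$ and $0\le s\le j$ lexicographically. Put $p_r=4+1/r$. Since $1/p_r<1/p_{r+1}$, we can choose powers of two $1=n_0<n_1<\cdots$ such that
\begin{equation}\label{eq:nr}
\sqrt{j\,n_{r-1}}\;n_r^{1/p_r-1/p_{r+1}}\le2^{-j}\qquad\text{if $(j,s)$ is the $r$th pair.}
\end{equation}
Then choose $k_2<k_3<\cdots$ such that
\begin{equation}\label{eq:kj}
j^3n_r\le2^{k_j/4}\qquad\text{if $(j,s)$ is the $r$th pair.}
\end{equation}

For the $r$th pair $(j,s)$, split $\Delta_{k_j}$ into $n_r$ sets of equal size. Write $h=h^1+\dots+h^{n_r}$ for the corresponding decomposition of $h\in H_{k_j}$, and define
\[
\|h\|_{j,s}=n_r^{1/2-1/p_r}\Bigl(\sum_{l=1}^{n_r}|h^l|^{p_r}\Bigr)^{1/p_r}.
\]
We have $|h|\le\|h\|_{j,s}\le\sqrt{n_r}\,|h|$. For the Gaussian vector $g$ of $H_{k_j}$, the equivalence of Gaussian moments gives
\begin{equation}\label{eq:gauss}
\E\|g\|_{j,s}^2\le C,\qquad\E\|g\|_\rail^2\le C .
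\end{equation}

A \emph{node} is a triple $\nu=(i,k,t)$ of one of two kinds. The \emph{rail nodes} have $i\in\Lambda$, $k\ge1$ and $t\in\{0,1\}$. The \emph{inner nodes} are the triples $(i(j),k_j,s/j)$ with $0<s<j$.

Consider finitely supported families $f=(f_\nu)$ with $f_{(i,k,t)}\in H_k$. For $t\in\{0,1\}$, write $f^{i,t}=\sum_kf_{(i,k,t)}$ for the part of $f$ on rail $(i,t)$. For $0\le s\le j$, write $f_{j,s}=f_{(i(j),k_j,s/j)}$. Thus the two ends of rung $j$ are rail nodes. Define
\begin{equation}\label{eq:norm}
\|f\|^2=\sum_{i\in\Lambda}\sum_{t\in\{0,1\}}\|f^{i,t}\|_\rail^2+\sum_{j\ge2}\Bigl(i(j)^2j\sum_{s=0}^{j-1}|f_{j,s+1}-f_{j,s}|^2+\frac1j\sum_{s=0}^j\|f_{j,s}\|_{j,s}^2\Bigr).
\end{equation}
The \emph{ladder space} $F$ is the completion. By \eqref{eq:norm} it is a closed subspace of an $\ell_2$-sum of finite-dimensional spaces, so it is reflexive. Its elements are still families $(f_\nu)$, and their norm is given by the same formula. Put
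\[
W=\{f\in F:f^{i,1}=0\text{ for all }i\in\Lambda\}.
\]
Let $F_m$ consist of the families supported on nodes with $i\le m$ and $k\le m$, and let $\chi_m\colon F\to F_m$ be the restriction to those nodes. Let $\pi_N$ be the restriction to the ladders $i\le N$. The $\pi_N$ are contractions and converge strongly to $I$.

A Lipschitz function $\phi\colon[0,1]\to\R$ acts on families by $(\phi f)_{(i,k,t)}=\phi(t)f_{(i,k,t)}$. This action commutes with $\chi_m$ and $\pi_N$.

\begin{lemma}\label{lem:mult}
If $f\in\pi_NF$, then $\|\phi f\|\le(\|\phi\|_\infty+N\Lip\phi)\|f\|$. If in addition $f\in W$ and $\phi(0)=0$, then $\|\chi_m\phi f\|\le\|\phi f\|$ and $\chi_m\phi f\to\phi f$.
\end{lemma}

\begin{proof}
We have
\[
|(\phi f)_{j,s+1}-(\phi f)_{j,s}|\le\|\phi\|_\infty|f_{j,s+1}-f_{j,s}|+j^{-1}\Lip\phi\,\|f_{j,s}\|_{j,s}.
\]
The first assertion follows from \eqref{eq:norm} and Minkowski's inequality. In the second, $\phi f$ vanishes on all rails. Its norm is then an $\ell_2$-sum over the rungs, and $\chi_m$ keeps or deletes each rung as a whole.
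\end{proof}

\subsection{The traces}

For a node $\nu=(i,k,t)$, let $v_\nu\colon F\to H_k$ be the coordinate map and $u_\nu\colon H_k\to F$ the coordinate injection. For a rail node put
\[
\tau^k_{i,t}(T)=\tr\bigl(v_{(i,k,t)}Tu_{(i,k,t)}\bigr).
\]
Here $T\in\Lop(W,F)$ if $t=0$, and $T\in\Lop(F)$ if $t=1$.

\begin{lemma}\label{lem:traces}
The functionals $\tau^k_{i,t}$ converge in norm as $k\to\infty$. Their limits $\tau_{i,0}$ and $\tau_{i,1}$ satisfy \textup{(T1)} and \textup{(T2)}.
\end{lemma}

\begin{proof}
Let $z_\omega\in F$ be the vector $y_\omega^k$ placed on rail $(i,t)$. It belongs to $W$ if $t=0$. It meets at most two rungs, each at one end. By \eqref{eq:kj} and Lemma~\ref{lem:rail},
\[
\E_\omega\|z_\omega\|\le\E_\omega\bigl(\|y_\omega^k\|_\rail+C2^{k/8}|y^k_\omega|\bigr)\le C2^{-3k/8}.
\]
Orthonormality of the $\varphi_a^k$ gives the identity
\[
\tau^k_{i,t}(T)-\tau^{k+1}_{i,t}(T)=\E_\omega\bigl[J_k(Tz_\omega)^{i,t}\bigr](\omega).
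\]
Evaluation at a point has norm $2^{(k+2)/4}$ on $L_4(\Omega_k)$. Hence the difference is at most $C2^{-k/8}\|T\|$ in modulus, and the sequence converges in norm.

Each $\tau^k_{i,t}$ is continuous for the weak operator topology, so the limit is continuous on bounded sets. If $TF\subset F_m$, or $TW\subset F_m$ when $t=0$, then $\tau_{i,t}^k(T)=0$ for $k>m$. By density the limit vanishes on all finite-rank operators. Property (T2) holds for every $\tau^k_{i,1}$, and so for the limit.
\end{proof}

Now fix a rung $j$ and put $H=H_{k_j}$. For $0\le s\le j$, abbreviate the maps at its $s$th node to $u_s$ and $v_s$. The next lemma says that this node receives almost nothing from the rest of the space.

\begin{lemma}\label{lem:sep}
If $T\in\Lop(F)$ and $w\colon H\to\ker v_s$ is linear, then
\[
\|v_sTw\|_1\le C2^{-j}\|T\|\gamma(w).
\]
\end{lemma}

\begin{proof}
Let $(j,s)$ be the $r$th pair and put $n=n_r$. We claim that for $x_1,\dots,x_n\in\ker v_s$ and independent random signs $\eps_l$,
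\begin{equation}\label{eq:cotype}
\frac1n\sum_l\|x_l\|^2\le Cn_{r-1}n^{-2/p_{r+1}}\,\E\Bigl\|\sum_l\eps_lx_l\Bigr\|^2 .
\end{equation}
This inequality passes to $\ell_2$-sums, so it suffices to check it for each summand of \eqref{eq:norm}. The summand $\|\cdot\|_{j,s}$ vanishes on $\ker v_s$. The summands belonging to earlier pairs are $\sqrt{n_{r-1}}$-equivalent to Euclidean norms, and for them \eqref{eq:cotype} follows from the parallelogram law. Every other summand is a subspace of some $L_p(\mu;\ell_2)$ with $2\le p\le p_{r+1}\le5$. Such a space has cotype $p$ with an absolute constant, and \eqref{eq:cotype} follows from H\"older's inequality.

The blocks $g^1,\dots,g^n$ of the Gaussian vector are independent and symmetric, with $\E|g^l|^2=1/n$. By \eqref{eq:norm}, each $f\in F$ satisfies
\[
|(v_sf)^l|\le n^{1/p_r-1/2}\|v_sf\|_{j,s}\le n^{1/p_r-1/2}\sqrt j\,\|f\| .
\]
We use this bound, then \eqref{eq:cotype} with $x_l=wg^l$, and finally \eqref{eq:nr}:
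\begin{align*}
|\tr(v_sTw)|&=\Bigl|\sum_l\E\langle(v_sTwg^l)^l,g^l\rangle\Bigr|
\le n^{1/p_r}\sqrt j\,\|T\|\,\frac1n\sum_l(\E\|wg^l\|^2)^{1/2}\\
&\le C\sqrt{j\,n_{r-1}}\;n^{1/p_r-1/p_{r+1}}\|T\|\gamma(w)\le C2^{-j}\|T\|\gamma(w).
\end{align*}
Replace $w$ by $wU$ and take the maximum over all unitaries $U$.
\end{proof}

\begin{theorem}\label{thm:ladder}
For every $i\in\Lambda$, the functionals $\tau_{i,0},\tau_{i,1}$ form a trace pair for $(F,W)$. Moreover:
\begin{enumerate}
\item $|\tau_{i,0}(T)-\tau_{i,1}(T)|\le C\|T\|/i$ for every $T\in\Lop(F)$;
\item $\tau_{i,0}(P)=\tau_{i,1}(P)$ for every projection $P\in\Lop(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider a rung $j$ with $i(j)=i$. All limits below are taken as $j\to\infty$ along such rungs. Put $u=u_0+\dots+u_j$. The family $uh$ is constant along the rung, so the differences in \eqref{eq:norm} vanish on it. From \eqref{eq:gauss} and $i\le j$ we get
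\[
\gamma(u)\le C,\qquad\gamma(u_s)\le Cj^{3/2}\quad(0\le s\le j).
\]
For $T\in\Lop(F)$ define the matrices
\[
A_s(T)=v_sTu,\qquad B_s(T)=v_sTu_s .
\]
We need three estimates.

First, $u-u_s$ maps into $\ker v_s$. Lemma~\ref{lem:sep} gives
\begin{equation}\label{eq:AB}
\|A_s(T)-B_s(T)\|_1\le Cj^{3/2}2^{-j}\|T\|\qquad(0\le s\le j).
\end{equation}

Second, applying \eqref{eq:norm} to $Tug$ and taking expectations gives
\begin{equation}\label{eq:slow}
\sum_{s=0}^{j-1}\|A_{s+1}(T)-A_s(T)\|_2^2\le\frac{\gamma(Tu)^2}{i^2j}\le\frac{C\|T\|^2}{i^2j}.
\end{equation}
By Cauchy--Schwarz, $\|A_s(T)-A_0(T)\|_2\le C\|T\|/i$. Since $\|v_0\|\le1$, it follows that $\|A_s(T)\|_2\le C\|T\|$ for all $s$.

Third, let $0<s<j$ and put $\Gamma=u_sv_s$. By \eqref{eq:norm},
\[
\|\Gamma f\|^2\le(2j^3+1)\|v_sf\|_{j,s}^2\le3j^4\|f\|^2 ,
\]
and $I-\Gamma$ maps into $\ker v_s$. We have the telescoping identity
\[
B_s(T^m)-B_s(T)^m=\sum_{l=1}^{m-1}v_sT^l\bigl[(I-\Gamma)T(\Gamma T)^{m-1-l}u_s\bigr].
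\]
Apply Lemma~\ref{lem:sep} to each bracket. With $C_m$ depending only on $m$, we obtain
\begin{equation}\label{eq:powers}
\|B_s(T^m)-B_s(T)^m\|_1\le C_mj^{2m}2^{-j}\|T\|^m\qquad(0<s<j).
\end{equation}

By definition, $\tr B_0(T)\to\tau_{i,0}(T)$ and $\tr B_j(T)\to\tau_{i,1}(T)$. In view of \eqref{eq:AB}, the same holds for $A_0(T)$ and $A_j(T)$, and (i) follows. By \eqref{eq:AB} and \eqref{eq:slow}, we also have
\begin{equation}\label{eq:inner}
\tr B_1(T)\to\tau_{i,0}(T),\qquad\tr B_{j-1}(T)\to\tau_{i,1}(T).
\end{equation}

To prove (T3), combine \eqref{eq:inner}, \eqref{eq:weyl}, \eqref{eq:powers} and \eqref{eq:AB}. For every $m$,
\[
|\tau_{i,0}(T)|^m\le\limsup_j\|B_1(T)^m\|_1=\limsup_j\|A_1(T^m)\|_1\le C\|T^m\| .
\]
Together with Lemma~\ref{lem:traces}, this shows that we have a trace pair.

Finally, let $P$ be a projection. Put $\eta_j=Mj^22^{-j/2}$, with $M$ depending only on $\|P\|$. If $M$ is large enough, then by \eqref{eq:AB} and \eqref{eq:powers} the hypotheses of Lemma~\ref{lem:idem} hold, for all large $j$ and $1\le s\le j-2$, with
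\[
B=B_s(P),\qquad B'=B_{s+1}(P),\qquad D=A_s(P)-A_{s+1}(P),\qquad\eta=\eta_j .
\]
Summing over $s$ and using \eqref{eq:slow}, we find
\[
|\tr B_1(P)-\tr B_{j-1}(P)|\le C\|P\|^2/j+9j\eta_j\longrightarrow0 .
\]
Now (ii) follows from \eqref{eq:inner}.
\end{proof}

\section{The Argyros--Tolias extension and the construction of a cover}\label{sec:cover}

From now on the scalars are real. Let $(\delta_n)$ be the unit vectors of $c_{00}$. A \emph{ground set} is a symmetric set $G\subset c_{00}$ which contains the coordinate functionals, is closed under restriction to intervals, and whose elements have rational coordinates in $[-1,1]$. Let $X_G$ be the completion of $c_{00}$ for the norm $\sup_{f\in G}f(x)$. We write $f_1<f_2$ if the support of $f_1$ precedes that of $f_2$.

\begin{theorem}[Argyros--Tolias]\label{thm:AT}
Let $G$ be a ground set such that $X_G$ contains no copy of $\ell_1$. There are compact families $\mathcal M_j$ of finite subsets of $\N$, integers $2\le m_1<m_2<\cdots$, and a symmetric set $D$ with $G\subset D\subset c_{00}$, such that:
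\begin{enumerate}
\item the completion $\XX$ of $c_{00}$ for the norm $\sup_{f\in D}f(x)$ is HI, and $(\delta_n)$ is a normalized, bimonotone, boundedly complete basis of $\XX$;
\item each element of $D$ is a convex combination of elements of $D$ which either lie in $G$ or have the form
\begin{equation}\label{eq:weighted}
m_j^{-1}(f_1+\dots+f_d),\qquad f_1<\dots<f_d\text{ in }D,\qquad\{\min\operatorname{supp}f_l:l\le d\}\in\mathcal M_j .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Source]
This is the existence of a strictly singular HI extension of $G$, proved in \cite{AT}. See \cite[Section~0.2]{AAT} for the formulation used here. Part (ii) is the first step of the tree analysis of a functional in $D$.
\end{proof}

Argyros and Tolias applied this theorem to represent separable spaces not containing $\ell_1$ as quotients of HI spaces. We follow their approach and prove the additional properties that we need.

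\begin{proposition}\label{prop:cover}
Let $F$ be a real reflexive space, and let $F_1\subset F_2\subset\cdots$ be nonzero finite-dimensional subspaces with dense union. Then $(F,(F_m))$ has an HI cover.
\end{proposition}

\begin{proof}
Choose a countable dense subset of the unit sphere of each $F_m$. Let $(y_n)$ list all the chosen vectors, each infinitely often. For $x=\sum x_n\delta_n\in c_{00}$, put
\[
qx=\sum_nx_ny_n,\qquad\|x\|_0=\max_{a\le b}\Bigl\|\sum_{n=a}^bx_ny_n\Bigr\|.
\]
Let $G$ be the set of $f\in c_{00}$ with rational coordinates such that $|f(x)|\le\|x\|_0$ for all $x$. This is a ground set, and it induces the norm $\|\cdot\|_0$.

Taking partial sums of $\sum x_ny_n$ embeds $X_G$ isomorphically into the space $c(F)$ of convergent sequences in $F$. The dual of $c(F)$ is $\ell_1(F^*)\oplus F^*$, which is separable. Hence $X_G$ does not contain $\ell_1$. Let $\XX$ be given by Theorem~\ref{thm:AT}. Then $q$ extends to a contraction $\XX\to F$. Let $\XX_*$ be the closed span of the coordinate functionals, and let $Z$ be the norm closure of $\XX_*+q^*F^*$ in $\XX^*$. By the description of $c(F)^*$, every functional which is bounded for $\|\cdot\|_0$ belongs to $Z$.

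\smallskip
\emph{Step 1: $Z=\XX^*$.}
Let $f$ be an extreme point of the dual unit ball. By Milman's theorem and Theorem~\ref{thm:AT}(ii), $f$ is the weak-star limit of a sequence $(f^n)$ of functionals which lie in $G$ or have the form \eqref{eq:weighted}. After passing to a subsequence, there are three cases.

If all $f^n$ lie in $G$, then $f\in Z$. If they have the form \eqref{eq:weighted} with $j\to\infty$, then their coordinates tend to zero and $f=0$.

In the last case they have the form \eqref{eq:weighted} with $j$ fixed. By compactness of $\mathcal M_j$, we may assume that the associated sets of minima converge pointwise to a finite set $M$. If $M$ is empty, then $f=0$. Otherwise put $a=\max M$. For each $N$ and all large $n$, only one of the successive components of $f^n$ meets $[a,N]$. Hence $|f(x)|\le\|x\|/2$ for $x\in c_{00}$ supported in $[a,\infty)$. By bimonotonicity, $\dist(f,\XX_*)\le1/2$.

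Thus every extreme point lies within $1/2$ of $Z$. The HI space $\XX$ does not contain $\ell_1$, so by Haydon's theorem \cite{Haydon} its dual ball is the norm-closed convex hull of its extreme points. The whole ball therefore lies within $1/2$ of $Z$, and Riesz's lemma gives $Z=\XX^*$.

\smallskip
\emph{Step 2: for all $m$ and $N$ there is a linear map $\sigma_m\colon F_m\to\operatorname{span}\{\delta_n:n>N\}$ with $q\sigma_m y=y$ for $y\in F_m$ and $\|\sigma_m\|\le3$.}
Among the $y_n$, choose a basis of $F_m$ and a finite $\frac12$-net $\mathcal N$ of its unit sphere. For each of these finitely many vectors $y$ and each $k$, choose $n(k,y)>k$ with $y_{n(k,y)}=y$. Let $s_k\colon F_m\to c_{00}$ be the linear map which sends each basis vector $y$ to $\delta_{n(k,y)}$. The $s_k$ are uniformly bounded, and $qs_ky=y$ on $F_m$.

For $y\in\mathcal N$, the vectors $s_ky-\delta_{n(k,y)}$ are bounded, belong to $\ker q$, and are supported beyond $k$. By Step~1 they tend weakly to zero. Apply Mazur's theorem in the product $\XX^{\mathcal N}$. It gives a convex combination $\sigma_m$ of the maps $s_k$, $k>N$, with $\|\sigma_my\|\le3/2$ for all $y\in\mathcal N$. Hence $\|\sigma_m\|\le3$.

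\smallskip
\emph{Step 3.}
Choose the $\sigma_m$ inductively so that the spaces $Y_m=\sigma_mF_m$ have successive finite supports. Let $Y$ be their closed span. It is HI, and $(Y_m)$ is a monotone, boundedly complete decomposition of it. Restriction to $Y$ maps $\XX^*$ onto $Y^*$ and $\XX_*$ into $Y_*$. So Step~1 gives condition (ii) of Definition~\ref{def:cover}.
\end{proof}

\section{The approximation question and further remarks}\label{sec:final}

Let $F$, $(F_m)$ and $W$ be as in Section~\ref{sec:ladder}, over $\R$, and let $Y$ be an HI cover. Define $X=q^{-1}(W)$ when $\Lambda=\{1\}$, and $X'=q^{-1}(W)$ when $\Lambda=\N$. Both spaces are HI. They are infinite-dimensional because they map onto $W$, and their biduals are separable by Lemma~\ref{lem:bidual}. It remains to find their approximating operators.

\begin{proposition}\label{prop:pi}
There are finite-rank projections $T_n\in\Lop(X)$ which converge strongly to $I$ and satisfy
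\[
\|T_{n_1}T_{n_2}\cdots T_{n_l}\|\le Cl^2
\]
for all $l\geq1$ and all even $n_1,\dots,n_l$.
\end{proposition}

\begin{proof}
We use the multipliers $\alpha(t)=\cos(\pi t/2)$ and $\beta(t)=\sin(\pi t/2)$. For $x\in X$, put
\[
a_nx=q(P_{n+1}-P_n)x,\qquad b_nx=qx-qP_nx,\qquad h_nx=\alpha\,a_nx+\chi_{n+1}\beta\,b_nx .
\]
Then $h_nx\in F_{n+1}$. Since $qP_nx\in F_n$, we have
\[
h_nx=\alpha\,a_nx-\beta\,qP_nx+\chi_{n+1}\beta\,qx .
\]
Here $qx\in W$ and $\beta(0)=0$. Lemma~\ref{lem:mult} therefore gives $h_nx\to0$ and $\|h_nx\|\le C(\|P_{n+1}x\|+\|qx\|)$. Define
\[
T_nx=P_nx+\sigma_{n+1}(\alpha\,h_nx)+\sigma_{n+2}\bigl((\beta-\alpha)h_nx\bigr).
\]
These operators have finite rank, $T_nx\to x$, and
\begin{equation}\label{eq:Tbound}
\|T_nx\|\le C(\|P_{n+1}x\|+\|qx\|).
\end{equation}
Moreover,
\begin{equation}\label{eq:qT}
qT_nx=qP_nx+\beta\,h_nx=\alpha^2qP_nx+\alpha\beta\,a_nx+\chi_{n+1}\beta^2qx .
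\end{equation}
This vector lies in $W$, because $\alpha(1)=0$ and $qx\in W$. So $T_n$ maps $X$ into itself. We have $P_nT_n=P_n$, $a_nT_n=\alpha h_n$ and $b_nT_n=\beta h_n$. Thus $h_nT_n=(\alpha^2+\beta^2)h_n=h_n$, and $T_n$ is a projection.

The operator $T_n$ fixes $X\cap P_nY$, and its range lies in $P_{n+2}Y$. Hence $T_nT_m=T_m$ for even $n\ge m$. In estimating a product we may therefore assume that $n_1<\dots<n_l$ and $l\ge2$.

Put $z_{l+1}=x$ and $z_r=T_{n_r}z_{r+1}$ for $r\le l$. The relations $P_nT_n=P_n$ give $P_{n_r+1}z_{r+1}=P_{n_r+1}x$. By \eqref{eq:qT},
\[
qz_r=w_r+\chi_{n_r+1}\beta^2qz_{r+1},\qquad\text{where}\quad w_r=\alpha^2qP_{n_r}x+\alpha\beta\,a_{n_r}x .
\]
Put also $w_{l+1}=qx$. Every $w_r$ belongs to $W$ and has norm at most $C\|x\|$. Iteration gives
\[
qz_2=w_2+\sum_{r=3}^{l+1}\chi_{n_2+1}\beta^{2(r-2)}w_r .
\]
Since $\Lip(\beta^{2k})\le\pi k$, Lemma~\ref{lem:mult} shows that $\|qz_2\|\le Cl^2\|x\|$. Finally, \eqref{eq:Tbound} applied to $z_2$ gives $\|z_1\|\le Cl^2\|x\|$.
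\end{proof}

\begin{proposition}\label{prop:AP}
The space $X'$ has the AP and fails the BCAP.
\end{proposition}

\begin{proof}
Fix $N$, and let $\phi(t)=t$. For $x\in X'$, define
\[
d_nx=\chi_n\phi\,\pi_Nqx-\phi\,\pi_NqP_nx-(I-\pi_N)qP_nx\in F_n,\qquad U_nx=P_nx+\sigma_n(d_nx).
\]
Then
\[
qU_nx=(1-\phi)\pi_NqP_nx+\chi_n\phi\,\pi_Nqx\in W ,
\]
so $U_n$ is a finite-rank operator on $X'$. By Lemma~\ref{lem:mult}, the operators $d_n$ are uniformly bounded and converge strongly to $-(I-\pi_N)q$. Hence, for every compact set $K\subset X'$,
\[
\limsup_n\sup_{x\in K}\|U_nx-x\|\le3\sup_{x\in K}\|(I-\pi_N)qx\| .
\]
The right-hand side tends to zero as $N\to\infty$. This proves the AP.

Suppose that $X'$ had the BCAP with constant $\lambda$. Theorems~\ref{thm:criterion}(ii) and~\ref{thm:ladder}(i) would give $1\le14C\lambda/i$ for every $i\in\N$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:uniform}]
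Both $X$ and $X'$ are HI. By Theorem~\ref{thm:ladder}(ii), they satisfy the hypotheses of Theorem~\ref{thm:criterion}(i) with the pair $(\tau_{1,0},\tau_{1,1})$. So every regularizing sequence on them converges in norm. Lemma~\ref{lem:reg} gives the Lotz property and the rest of Theorem~\ref{thm:uniform}.

Part (i) of Theorem~\ref{thm:main} is Proposition~\ref{prop:metric}, and part (iii) now follows from Proposition~\ref{prop:AP}. For part (ii), let $\eps>0$ and put
\[
\|x\|_\eps=\sup\bigl\{(1+\eps)^{-l}\|T_{n_1}\cdots T_{n_l}x\|:l\ge0,\ n_1,\dots,n_l\text{ even}\bigr\},
\]
where the empty product is $I$. By Proposition~\ref{prop:pi} this is an equivalent norm on $X$. It satisfies $\|T_nx\|_\eps\le(1+\eps)\|x\|_\eps$ for every even $n$.
\end{proof}

\begin{remark}[Reflexivity must be given up]
A separable reflexive space with the CAP has the MCAP \cite{CJ}. By Proposition~\ref{prop:metric}, an infinite-dimensional separable reflexive Lotz space must therefore fail the CAP, as the reflexive examples of \cite{AABB} do. Likewise, a separable dual space with the AP has the MAP \cite[Section~1.e]{LT}, so neither $X$ nor $X'$ is isomorphic to a dual space. On the other hand, $X^{**}/X$ is reflexive.
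\end{remark}

\begin{remark}[Complemented subspaces of spaces with a basis]
By \cite{JRZ,Pel}, the space $X$ is complemented in a space with a basis. Thus a space with a basis can have an infinite-dimensional complemented subspace on which every generator is bounded.
\end{remark}

\begin{remark}[Scalar field]
There is also an infinite-dimensional separable complex Lotz space with the BAP. By a theorem of Ferenczi \cite{Fer}, the algebra $\Lop(X)/\SSop(X)$ is $\R$, $\C$ or the quaternions.

In the first case, every operator on the complexification of $X$ is a scalar plus a strictly singular operator. Sections~\ref{sec:criterion} and~\ref{sec:ladder} hold over $\C$, so Theorem~\ref{thm:criterion} applies to the complexifications of $F$, $W$ and $Y$.

In the other cases there is $J\in\Lop(X)$ with $J^2+I$ strictly singular. Apart from $\pm\sqrt{-1}$, the spectrum of $J$ consists of isolated eigenvalues of finite multiplicity. Let $E_+$ and $E_-$ be the Riesz projections for the upper and lower half-planes. Then $\sqrt{-1}\,(E_+-E_-)$ is a real operator, and it defines a complex structure on a closed subspace of finite codimension in $X$. That subspace inherits the Lotz property and the BAP from $X$. Both persist for the complex structure, since approximants can be replaced by their complex-linear parts.
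\end{remark}

\begin{thebibliography}{99}

\bibitem{AKP} G. Allexandrov, D. Kutzarova and A. Plichko, \emph{A separable space with no Schauder decomposition}, Proc. Amer. Math. Soc. 127 (1999), 2805--2806.

\bibitem{AABB} G. Ara\'ujo, M. Azevedo, F. Bezerra and A. Barbosa, \emph{The Lotz property in weakly compactly generated spaces}, arXiv:2609.38396.

\bibitem{ABS} G. Ara\'ujo, A. Barbosa and J. B. Seoane-Sep\'ulveda, \emph{The separable quotient problem and the Lotz property in Banach spaces}, arXiv:2610.00584.

\bibitem{AAT} S. A. Argyros, A. D. Arvanitakis and A. G. Tolias, \emph{Saturated extensions, the attractors method and hereditarily James tree spaces}, in: Methods in Banach Space Theory, Cambridge Univ. Press, 2006, 1--90; arXiv:0807.2392.

\bibitem{AT} S. A. Argyros and A. Tolias, \emph{Methods in the theory of hereditarily indecomposable Banach spaces}, Mem. Amer. Math. Soc. 170 (2004), no. 806.

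\bibitem{Cas} P. G. Casazza, \emph{Approximation properties}, in: Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, 2001, 271--316.

\bibitem{CK} P. G. Casazza and N. J. Kalton, \emph{Notes on approximation properties in separable Banach spaces}, in: Geometry of Banach Spaces (Strobl, 1989), Cambridge Univ. Press, 1990, 49--63.

\bibitem{CJ} C.-M. Cho and W. B. Johnson, \emph{A characterization of subspaces $X$ of $\ell_p$ for which $K(X)$ is an $M$-ideal in $L(X)$}, Proc. Amer. Math. Soc. 93 (1985), 466--470.

\bibitem{Davie} A. M. Davie, \emph{The approximation problem for Banach spaces}, Bull. London Math. Soc. 5 (1973), 261--266.

\bibitem{Enflo} P. Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. 130 (1973), 309--317.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

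\bibitem{Fer} V. Ferenczi, \emph{Hereditarily finitely decomposable Banach spaces}, Studia Math. 123 (1997), 135--149.

\bibitem{Figiel} T. Figiel, \emph{An example of infinite dimensional reflexive Banach space non-isomorphic to its Cartesian square}, Studia Math. 42 (1972), 295--306.

\bibitem{GK} G. Godefroy and N. J. Kalton, \emph{Approximating sequences and bidual projections}, Quart. J. Math. Oxford 48 (1997), 179--202.

\bibitem{Haydon} R. Haydon, \emph{Some more characterizations of Banach spaces containing $\ell_1$}, Math. Proc. Cambridge Philos. Soc. 80 (1976), 269--276.

\bibitem{JRZ} W. B. Johnson, H. P. Rosenthal and M. Zippin, \emph{On bases, finite dimensional decompositions and weaker structures in Banach spaces}, Israel J. Math. 9 (1971), 488--506.

\bibitem{Leung} D. Leung, \emph{Uniform convergence of operators and Grothendieck spaces with the Dunford--Pettis property}, Math. Z. 197 (1988), 21--32.

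\bibitem{Lin} J. Lindenstrauss, \emph{On James's paper ``Separable conjugate spaces''}, Israel J. Math. 9 (1971), 279--284.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem{Lotz} H. P. Lotz, \emph{Uniform convergence of operators on $L^\infty$ and similar spaces}, Math. Z. 190 (1985), 207--220.

\bibitem{vN} J. M. A. M. van Neerven, \emph{A converse of Lotz's theorem on uniformly continuous semigroups}, Proc. Amer. Math. Soc. 116 (1992), 525--527.

\bibitem{Pel} A. Pe\l czy\'nski, \emph{Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis}, Studia Math. 40 (1971), 239--243.

\bibitem{RR} F. R\"abiger and W. J. Ricker, \emph{$C_0$-groups and $C_0$-semigroups of linear operators on hereditarily indecomposable Banach spaces}, Arch. Math. 66 (1996), 60--70.

\bibitem{Sz} S. J. Szarek, \emph{A Banach space without a basis which has the bounded approximation property}, Acta Math. 159 (1987), 81--98.

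\end{thebibliography}
\end{document}
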